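# The Witt cohomology of the stack of stable curves of genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the cohomology ring of $\overline{\mathcal M}_2$ with coefficients in the sheaf of Witt rings, for all twists, over any perfect field of characteristic different from $2$ and $3$. This determines the Chow–Witt ring of $\overline{\mathcal M}_2$ modulo a nilpotent ideal that is killed by $2$ and finite in each degree. It also determines exactly which cycle classes admit a quadratic refinement.

## Introduction

The Chow–Witt ring of a smooth variety refines the Chow ring by using quadratic forms as multiplicities. It maps to the Chow ring and to the cohomology of the sheaf $\mathbf W$ of Witt rings, which we call *Witt cohomology*. The second map records the quadratic information. Over $\mathbb R$, for example, it recovers the cohomology of the real points with coefficients in $\mathbb Z[1/2]$.

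For moduli stacks of curves of positive genus, few of these rings are known. Di Lorenzo and Mantovani defined them for quotient stacks and computed them for $\mathcal M_{1,1}$ and $\overline{\mathcal M}_{1,1}$ in [DM]. Yang recently treated $\overline{\mathcal M}_{1,2}$ in [Ya]. To our knowledge, no case of genus at least two has been computed.

The ordinary Chow rings in genus two are known: that of $\mathcal M_2$ by Vistoli [Vi], and that of $\overline{\mathcal M}_2$ by Larson [La], with a second proof by Di Lorenzo and Vistoli [DV].

**Theorem (Larson).** *In characteristic zero,*
$$\mathrm{CH}^*(\overline{\mathcal M}_2)=\mathbb Z[\lambda_1,\lambda_2,\delta_1]\big/\big(2\delta_1(\delta_1+\lambda_1),\ \delta_1^2(\delta_1+\lambda_1),\ 24\lambda_1^2-48\lambda_2,\ 20\lambda_1\lambda_2-4\delta_1\lambda_2\big).$$

Here we determine the Witt cohomology. Let $\Lambda$ be the Hodge bundle and $\Delta_1$ the divisor of curves with a separating node. Set $\lambda=\det\Lambda$ and $\delta=\mathcal O(\Delta_1)$. Modulo squares, the line bundles on $\overline{\mathcal M}_2$ are $1,\lambda,\delta,\lambda\delta$.

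Write $H^n(S,L)$ for $H^n(S,\mathbf W(L))$. Let $W$ be the Witt ring of the base field, and $W_{24}\subset W$ the ideal of elements killed by $24$. Let $\mathrm{Sq}_L=\mathrm{Sq}^2+c_1(L)$, acting on $\mathrm{Ch}^*=\mathrm{CH}^*/2$.

**Main Theorem.** *Let the base field be perfect, of characteristic $\neq2,3$.*

- *The graded-commutative $W$-algebra $\bigoplus_{n,L}H^n(\overline{\mathcal M}_2,L)$ is generated by the Euler class $e\in H^2(\lambda)$ of $\Lambda$, by classes*
$$u,v\in H^1(1),\qquad \theta\in H^1(\delta),\qquad w\in H^2(\lambda),\qquad y\in H^2(\lambda\delta),$$
*and by classes $\tau_r\in H^3(1)$ depending $W$-linearly on $r\in W_{24}$. The relations are*
$$24e^2=0,\qquad uw=\theta y=24\,ev,$$
*together with the vanishing of every product of two generators other than $e^2$, $ev$, $e\tau_r$, $v\tau_r$, $uw$ and $\theta y$.*

- *Multiplication by $e$ is an isomorphism $H^n(L)\to H^{n+2}(L\lambda)$ for $n\ge4$, and the first groups are:*

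| $L$ | $n=0$ | $1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|---|
| $1$ | $W$ | $W^2$ | $0$ | $W_{24}$ | $W/24\oplus W_{24}$ | $W/24$ |
| $\lambda$ | $0$ | $0$ | $W^2$ | $W$ | $0$ | $W_{24}$ |
| $\delta$ | $0$ | $W$ | $0$ | $0$ | $0$ | $0$ |
| $\lambda\delta$ | $0$ | $0$ | $W$ | $0$ | $0$ | $0$ |

- *Let $\varepsilon$ be the ring homomorphism to $\mathrm{Ch}^*(\overline{\mathcal M}_2)$ that is the rank modulo $2$ on $W$, sends $e$ to $\lambda_2$, and kills the other generators. The image of*
$$\widetilde{\mathrm{CH}}{}^n(\overline{\mathcal M}_2,L)\longrightarrow \mathrm{CH}^n(\overline{\mathcal M}_2)\times H^n(\overline{\mathcal M}_2,L)$$
*consists of the pairs $(z,\phi)$ such that $(z\bmod 2)-\varepsilon(\phi)$ lies in the image of $\mathrm{Sq}_L$. The kernel $J$ is finite in each degree, and $2J=J^3=0$.*

The Witt cohomology ring is thus determined completely. For the integral Chow–Witt ring we stop short of a full presentation: Proposition 5.3 gives generators for $J$, but we do not determine the relations among them or the resulting extension.

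The geometric input is a theorem of [DV], which embeds $\overline{\mathcal M}_2$ in a vector bundle over the stack of polarized twisted conics. We first compute the Witt cohomology of an intermediate open substack $\mathcal U$ by patching two strata, each equivalent to a classifying stack. For Chow rings, patching uses that the Euler class of the normal bundle is not a zero divisor. In Witt cohomology the Euler class of every line bundle is zero, so we instead show that the boundary map is zero or injective, according to the twist.

We then remove from $\mathcal U$ the sections with a triple root. Restriction to an open substack need not be surjective in Witt cohomology, so we need all of the cohomology supported on this singular locus. It can be computed because taking cubes induces isomorphisms. One last structure constant is found by integrating over the moduli of real curves.

### Outline of the paper

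Section 1 collects general properties of Witt cohomology and treats the normalizer of the diagonal torus of $\mathrm{GL}_2$. Section 2 computes the cohomology of $\mathcal U$ and of some auxiliary stacks. Section 3 describes the cohomology of $\overline{\mathcal M}_2$ in terms of one unknown quadratic form. Section 4 computes this form and all products. Section 5 deals with the Chow–Witt ring.

### Notation and assumptions

The base field $k$ is perfect, of characteristic $\ne2,3$. All constructions and choices are made over the prime field. Tensor products of line bundles are written by juxtaposition. The symbol $\doteq$ means equality up to a unit of $W$. We set $X=\overline{\mathcal M}_2$ and $M=\overline{\mathcal M}_{1,1}=[(\mathbb A^2\smallsetminus0)/\mathbb G_m]$, where the weights are $4$ and $6$.

## 1. The Witt cohomology of some classifying stacks

In this Section we recall the formalism, show that three kinds of morphisms of odd degree induce isomorphisms (Lemma 1.2), and compute the ring that appears over the singular conics (Proposition 1.3).

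### 1.1. Formal properties

On a smooth scheme, $H^*(S,L)$ is computed by the Rost–Schmid complex. Its $n$-th term is the sum of the twisted Witt groups of the points of codimension $n$. For smooth quotient stacks one uses equivariant approximation [DM]. The approximations may be algebraic spaces. This is harmless, since the theory is Nisnevich local and we only push forward along projective morphisms.

We use the following standard facts; see [Fa2] and [DM].

**(W1)** The groups $H^*(S,L)$ depend only on $L$ modulo squares. They have products and pullbacks, and are invariant under affine bundles. In particular, a vector group factor in a semidirect product can be ignored in a classifying stack.

**(W2)** For $Z\subset S$ closed there is a long exact sequence
$$H^n_Z(S,L)\to H^n(S,L)\to H^n(S\smallsetminus Z,L)\xrightarrow{\ \partial\ }H^{n+1}_Z(S,L).$$
It is compatible with pullbacks and, up to sign, with multiplication by classes on $S$.

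**(W3)** Let $f\colon S'\to S$ be projective, let $c=\dim S-\dim S'$, and let $f(Z')\subset Z$. The transfers of residue fields define a map of complexes, which induces
$$f_*\colon H^{n-c}_{Z'}(S',f^*L\,\omega_f)\to H^n_Z(S,L).$$
This satisfies the projection formula and commutes with transversal base change. For a closed embedding it identifies $H^{*-c}(S',L\omega_f)$ with $H^*_{S'}(S,L)$, and $f^*f_*$ is multiplication by the Euler class of the normal bundle.

**(W4)** The group $H^*(S\times\mathcal B\mathbb G_m,L\boxtimes\mathcal O(j))$ equals $H^*(S,L)$ for $j$ even and vanishes for $j$ odd [Fa1]. Hence Euler classes of line bundles vanish.

**(W5)** One has $H^*(\mathcal B\mathrm{GL}_2,1)\oplus H^*(\mathcal B\mathrm{GL}_2,\det)=W[e]$, where $e$ is the Euler class of the standard representation [Le, We].

When no twist is written, we mean the sum over all twists under consideration. Patching rests on the following observation.

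**Lemma 1.1.** *Let $i\colon D\to S$ be a smooth divisor with complement $U$, and trivialize $\mathcal O(D)$ on $U$ by its canonical section. Let $z\in H^n(S,L)$. In the localization sequence for $L$ we have $\partial(z|_U)=0$. In the sequence for $L(D)$ we have $\partial(z|_U)=\pm i^*z\in H^n(D,L)$.*

*Proof.* The first claim is exactness. By linearity, the second reduces to $z=1$. In a local frame of $\mathcal O(D)$, the class $1$ on $U$ is the form $\langle t\rangle$, with $t$ a local equation of $D$. Its residue is $1$. ∎

### 1.2. Morphisms of odd degree

For a line bundle $A$, we write $A^\times$ for the complement of the zero section.

**Lemma 1.2.** *Let $A$ be a line bundle on $S$. The following maps are isomorphisms, for all twists coming from $S$.*

1. *The pushforward in (W3), if every geometric fiber of $Z'\to Z$ has exactly one point.*
2. *The pullback to the gerbe of cube roots of $A$, with or without supports.*
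3. *The pushforward along the cube map $A^\times\to(A^3)^\times$.*

*Proof.* (1) The points of $Z'$ and $Z$ correspond, and the residue extensions $K'/K$ are purely inseparable, hence of odd degree. The map $W(K)\to W(K')$ is surjective, because every element of $K'$ has an odd power in $K$. A suitable transfer is a left inverse [Lam, Chapter VII], so both maps are bijective. Any other transfer differs from this one by scaling. Thus the map of complexes is an isomorphism.

(2) The gerbe is $(A^{-1}\boxtimes\mathcal O(3))^\times$ over $S\times\mathcal B\mathbb G_m$. By (W4), the zero section contributes nothing to the localization sequence. The version with supports follows from the five lemma.

(3) Consider the cube map $p\colon A\to A^3$ of total spaces. We have $\omega_p=A^2$, and $p^*$ is an isomorphism by (W1). Locally $p_*\mathcal O$ has basis $1,t,t^2$, and $p_*1$ is the form "coefficient of $t^2$ in the product". The subbundle $\mathcal O\cdot1$ is isotropic, so $p_*1$ is Witt equivalent to a form of rank one and is a unit.

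By the projection formula, $p_*$ is an isomorphism on the total spaces. It is an isomorphism with supports in the zero sections by (1). The five lemma concludes. ∎

### 1.3. The normalizer of a torus

Let $T\subset\mathrm{GL}_2$ be the diagonal torus, with characters $\alpha,\beta$, and let $N=T\rtimes C_2$. Write $\Lambda$ for the standard representation, $\lambda$ for its determinant and $e$ for its Euler class. Let $\chi$ be the character equal to $\alpha\beta$ on $T$ and trivial on $C_2$. The twists on $\mathcal BN$ are $1,\lambda,\chi,\lambda\chi$.

The product of the two coordinates is a $\chi$-valued quadratic form on $\Lambda$. Call its class $q\in H^0(\mathcal BN,\chi)$. The discriminant of the double cover $\mathcal BT\to\mathcal BN$ gives a rank one class $\xi\in H^0(\mathcal BN,1)$.

The next two results are analogues of Levine's computations for the normalizer in $\mathrm{SL}_2$ [Le].

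**Proposition 1.3.** *We have*
$$H^*(\mathcal BN)=W[e]\oplus W[e]\,q\oplus W\,(1+\xi),$$
*with $(1+\xi)e=0$ and $q^2=2(1-\xi)$. Restriction to $\mathcal BC_2$ is injective in degree zero, in each twist, and sends $q$ to $1-\xi$.*

*Proof.* The stack $\mathcal BC_2$ is $\mathcal O(2)^\times$ over $\mathcal B\mathbb G_m$. By (W2) and (W4), its untwisted cohomology is $W\oplus W\xi$, in degree zero. Its cohomology twisted by the sign character is zero. On the torsor $K(\sqrt d)/K$, the form $q$ is the norm form $\langle1,-d\rangle$, so $q$ restricts to $1-\xi$.

The stack $S=[(\Lambda\smallsetminus0)/N]$ has two strata. The open one is $\mathcal BC_2$, on which $\chi$ is trivial and $\lambda$ is the sign character. The closed one consists of the two axes and is $\mathcal B\mathbb G_m$. On it $\chi$, $\lambda$ and the normal bundle all have weight one.

In twist $\chi$, Lemma 1.1 shows that the boundary map sends both $1$ and $\xi$ to $1$. So the nonzero groups are
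$$H^0(S,1)=W\oplus W\xi,\qquad H^0(S,\chi)=Wq,\qquad H^1(S,\lambda)=W.$$

Now use the sequence
$$H^{n-2}(\mathcal BN,L\lambda)\xrightarrow{\ e\ }H^n(\mathcal BN,L)\to H^n(S,L)\xrightarrow{\ \partial\ }H^{n-1}(\mathcal BN,L\lambda).$$
The only boundary map that can be nonzero is the one on $H^1(S,\lambda)$. The generator of this group is pushed forward from the punctured axis $\alpha^\times$ over $\mathcal BT$. There it is the generator of $H^0(\alpha^\times,\alpha)$, which has residue $1$ at the origin.

Its boundary is therefore, up to a unit, the trace form $\langle2\rangle(1+\xi)$ of $\mathcal BT\to\mathcal BN$. Hence $H^1(\mathcal BN)=0$. Moreover, multiplication by $e$ is surjective onto all degrees $\geq 2$, with kernel $W(1+\xi)$. Finally, $q^2=(1-\xi)^2$ can be checked on $\mathcal BC_2$. ∎

Let $E_m$ be the representation $\alpha^m\oplus\beta^m$, with $C_2$ exchanging the summands.

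**Lemma 1.4.** *For $m>0$ even, $e(E_m)\doteq\frac m2\,qe$. Consequently $e(E_4\oplus E_6)\doteq24e^2$.*

*Proof.* Consider the finite flat map $p\colon\Lambda\to E_m$ given by $(x_1,x_2)\mapsto(x_1^m,x_2^m)$. It has $\omega_p=\chi^{m-1}$, and it maps zero section to zero section. The projection formula gives $e(E_m)=e\cdot p_*1$, where $p_*1\in H^0(\mathcal BN,\chi)$.

Over the zero section, $p_*1$ is the form on $k[x_1,x_2]/(x_1^m,x_2^m)$ given by the coefficient of $(x_1x_2)^{m-1}$. The part of degree $\ge m$ is invariant and isotropic, and its orthogonal is the part of degree $\ge m-1$. So the form is Witt equivalent to its part of degree $m-1$.

That part is the orthogonal sum of $m/2$ planes, spanned by the pairs $x_1^jx_2^{m-1-j}$ and $x_1^{m-1-j}x_2^j$. As $C_2$-equivariant forms, these planes are all isometric to the same scalar multiple of $q$. Hence $p_*1\doteq\frac m2q$.

The last assertion follows from $6q^2e^2=12(1-\xi)e^2=24e^2$. ∎

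## 2. The Witt cohomology of stacks of sections on twisted conics

In this Section we recall how $X$ embeds in a stack of sections $\mathcal U$, and compute the cohomology of $\mathcal U$ (Proposition 2.1). We then treat the auxiliary stacks needed to study the complement of $X$ (Lemmas 2.2 and 2.3).

### 2.1. Polarized twisted conics

A *twisted conic* is either $\mathbb P^1$ or a union of two lines with a stacky node of index $2$. A *polarization* is a line bundle of degree $1$, of bidegree $(\frac12,\frac12)$ in the singular case.

Let $\mathcal P$ be the stack of polarized twisted conics, and $(\pi\colon\mathcal C\to\mathcal P,\mathcal L)$ its universal object. Let $\omega$ be the relative dualizing sheaf. Set $\Lambda=\pi_*\mathcal L$ and $\lambda=\det\Lambda$. We need the following results of [DV, Sections 1 and 2].

**(P1)** The stack $\mathcal P$ is a smooth quotient stack. The smooth conics form the open substack $\mathcal P_0=\mathcal B\mathrm{GL}_2$. Its complement is the smooth divisor
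$$\mathcal P_1=\mathcal B\big(\mathbb G_a^2\rtimes(N\times\mathbb G_m)\big).$$
On $\mathcal P_1$, the bundle $\Lambda$ is the standard representation of $N$, and $\delta=\mathcal O(\mathcal P_1)$ is the standard character of the last factor. The fiber of $\mathcal L^2$ at the node is $\chi\delta$.

**(P2)** A line bundle on a family of twisted conics that has degree zero on all components of all fibers comes from the base.

**(P3)** Let $\mathcal U\subset\pi_*(\mathcal L^2\omega^{-2})$ be the open substack of sections that do not vanish at a node. Let $\mathcal D\subset\mathcal U$ be the closed locus of sections vanishing to order at least $3$ somewhere. Then $X\simeq\mathcal U\smallsetminus\mathcal D$. Under this isomorphism $\Lambda$ is the Hodge bundle, and $\Delta_1$ is the preimage of $\mathcal P_1$.

Subscripts $0$ and $1$ denote restriction to $\mathcal P_0$ and $\mathcal P_1$.

Concretely, the section ring of the singular conic is $k[z_1,z_2,t]/(z_1z_2)$. The generators have degrees $1,1,2$ and weights $\alpha,\beta,\chi\delta$. The group $\mathbb G_a^2$ acts by $t\mapsto t+c_1z_1^2+c_2z_2^2$. A section of $\mathcal L^{2m}$ has the form
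$$a_0t^m+\sum_{j=1}^m t^{m-j}\big(a_{2j}z_1^{2j}+a'_{2j}z_2^{2j}\big),\tag{2.1}$$
and it is nonzero at the node exactly when $a_0\ne0$.

By (P1), the Picard group of $\mathcal P$ is freely generated by $\lambda$ and $\delta$, and it injects into that of $\mathcal P_1$. The fiber of $\omega$ at the node is the sign character. Reading off weights gives
$$\mathcal L^2\omega=\pi^*(\lambda\delta),\qquad \det\pi_*\mathcal L^2=\lambda^3\delta,\qquad \det\pi_*\mathcal L^6=\lambda^{21}\delta^9.\tag{2.2}$$

In particular $\mathcal L^2\omega^{-2}=\mathcal L^6(\lambda\delta)^{-2}$. So a point of $\mathcal U_1$ is given by (2.1) with $m=3$, where $a_0\neq0$ has weight $\chi\delta$. We normalize $a_0=1$, which reduces $N\times\mathbb G_m$ to $N$. We then use $\mathbb G_a^2$ to set $a_2=a_2'=0$. This shows that
$$\mathcal U_1=[(E_4\oplus E_6)/N],\qquad \delta|_{\mathcal U_1}=\chi^{-1}.\tag{2.3}$$

Let $i\colon\mathcal U_1\to\mathcal U$ be the inclusion. Ordering the two components gives an étale double cover
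$$\widetilde{\mathcal U}_1=[(\mathbb A^2\times\mathbb A^2)/T]$$
of $\mathcal U_1$. Write $\nu\colon\widetilde{\mathcal U}_1\to\mathcal U$ for the composite map. Then $\nu^{-1}(\mathcal D)$ is the union of the planes $0\times\mathbb A^2$ and $\mathbb A^2\times0$, and $\nu^{-1}(X)=M\times M$.

Both $\lambda\omega_\nu$ and $\delta\omega_\nu$ are squares on $\widetilde{\mathcal U}_1$. An untwisted class on $\widetilde{\mathcal U}_1$ therefore has two pushforwards, $\nu_*^\lambda$ and $\nu_*^\delta$, with values in the indicated twists.

### 2.2. Computation of $H^*(\mathcal U)$

Set
$$v=i_*q\in H^1(\mathcal U,1),\qquad \theta=\nu_*^\delta1\doteq i_*(1+\xi)\in H^1(\mathcal U,\delta).$$

**Proposition 2.1.** *We have $H^*(\mathcal U)=W[e]\oplus W[e]\,v\oplus W\theta$.*

*Proof.* The strata $\mathcal U_0$ and $\mathcal U_1$ are vector bundles over $\mathcal B\mathrm{GL}_2$ and $\mathcal BN$. Let $L\in\{1,\lambda\}$. By (W5), the group $H^*(\mathcal U_0,L)$ has a basis of powers of $e$, and these extend to $\mathcal U$. So Lemma 1.1 applies.

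In twist $L$ the boundary map vanishes, and we get
$$0\to H^{*-1}(\mathcal BN,L\chi)\to H^*(\mathcal U,L)\to H^*(\mathcal B\mathrm{GL}_2,L)\to0.$$
By Proposition 1.3, these two twists give $W[e]\oplus W[e]v$.

In twist $L\delta$ the boundary map is the restriction $H^*(\mathcal B\mathrm{GL}_2,L)\to H^*(\mathcal BN,L)$. It is injective. Its cokernel is $W(1+\xi)$ for $L=1$ and zero for $L=\lambda$. ∎

### 2.3. Cubes and marked roots

For $m=1,3$, let $\mathcal U^{(m)}\subset\pi_*\mathcal L^{2m}$ be the open substack of sections that do not vanish at a node. Cubing defines a map $\kappa\colon\mathcal U^{(1)}\to\mathcal U^{(3)}$. It is finite, because the conics are reduced. By (2.2), $\omega_\kappa=\lambda^{18}\delta^8$ is a square.

Define $\rho\colon\mathcal P\to\mathcal P$ by $(C,L)\mapsto(C,L^3\omega)$. It pulls $\mathcal L^2\omega^{-2}$ back to $\mathcal L^6$. Its base change to $\mathcal U$ is therefore a map $\rho\colon\mathcal U^{(3)}\to\mathcal U$. We have $\rho^*\delta=\delta$ and $\rho^*\lambda=\lambda^3\delta^2$, so $\rho$ preserves the four twists.

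**Lemma 2.2.** *The maps $\rho^*\colon H^*(\mathcal U)\to H^*(\mathcal U^{(3)})$ and $\kappa^*\colon H^*(\mathcal U^{(3)})\to H^*(\mathcal U^{(1)})$ are isomorphisms. The same holds over $\mathcal P_1$, and for $\rho^*$ it holds with supports.*

*Proof.* By (P2), two polarizations of a family differ by a line bundle on the base. So (2.2) identifies $\rho$ with the gerbe of cube roots of $(\lambda\delta)^{-1}$, and Lemma 1.2(2) applies.

The stack $\mathcal U^{(m)}_0$ is a vector bundle over $\mathcal P_0$. Normalizing $a_0=1$ in (2.1) shows that $\mathcal U_1^{(m)}$ is an affine bundle over $\mathcal B(\mathbb G_a^2\rtimes(N\times\mu_m))$. On these strata $\kappa$ lies over the identity of $\mathcal P_0$ and over the inclusion $N\subset N\times\mu_3$. It induces isomorphisms on both, the second by Lemma 1.2(2). We conclude by the five lemma. ∎

From now on we identify classes on $\mathcal U$ with their pullbacks along $\rho$.

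Let $\mathcal R^{(m)}$ be the stack of pairs $(s,p)$, where $s\in\mathcal U^{(m)}$ and $p$ is a point at which $s$ vanishes to order at least $m$. The point $p$ cannot be a node, so the projection $f_m\colon\mathcal R^{(m)}\to\mathcal U^{(m)}$ is projective.

By (2.1), the $m$ vanishing conditions and the value at the node are linearly independent. Hence $\mathcal R^{(m)}$ is open in a vector bundle over the smooth locus of $\mathcal C$, and it is smooth over $\mathcal P$.

The conditions form a section of a jet bundle with graded pieces $\mathcal L^{2m}\omega^j$, for $0\le j<m$. Adjunction gives
$$\omega_{f_1}=\mathcal L^2\omega=\lambda\delta,\qquad \omega_{f_3}=\mathcal L^{18}\omega^4.\tag{2.4}$$

**Lemma 2.3.** *In the twists $1,\lambda,\delta,\lambda\delta$, the nonzero groups of $\mathcal R^{(m)}$ are $H^0(\mathcal R^{(m)},1)=W$ and $H^1(\mathcal R^{(m)},\lambda)=W\sigma_m$. Here $\sigma_m$ is the pushforward of $1$ from $\mathcal R_1^{(m)}$.*

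*Proof.* The open stratum is a vector bundle over the classifying stack of a Borel subgroup of $\mathrm{GL}_2$. The closed stratum is an affine bundle over $\mathcal B(\mathbb G_a\rtimes(T\times\mu_m))$. So each has the cohomology of $\mathcal BT$: it is $W$, in degree zero, if the twist is a square, and it vanishes otherwise.

On both strata $\lambda=\alpha\beta$. The bundle $\delta$ is trivial on the open stratum and equals $\alpha\beta$ modulo squares on the closed one.

Thus the open stratum contributes in twists $1$ and $\delta$. The closed stratum, whose normal bundle is $\delta$, contributes in twists $\lambda$ and $\delta$. The two contributions in twist $\delta$ cancel by Lemma 1.1. ∎

## 3. The Witt cohomology of $\overline{\mathcal M}_2$: abstract characterization

In this Section we compute the cohomology with supports in $\mathcal D$ (Proposition 3.2). This describes $H^*(X)$ in terms of a single element of $W$ (Corollary 3.3).

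### 3.1. Classes coming from the locus of cubes

Let $\mathcal K\subset\mathcal U^{(3)}$ be the image of $\kappa$, and set $\mathcal K'=f_3^{-1}(\mathcal K)$. Cubing also maps $\mathcal R^{(1)}$ onto $\mathcal K'$.

**Lemma 3.1.** *The pushforwards along the cube maps are isomorphisms*
$$H^{n-4}(\mathcal U^{(1)},L)\simeq H^n_{\mathcal K}(\mathcal U^{(3)},L),\qquad H^{n-2}(\mathcal R^{(1)},L\lambda\delta)\simeq H^n_{\mathcal K'}(\mathcal R^{(3)},L).$$
*The same holds after restriction to $\mathcal P_1$ or to its double cover.*

*Proof.* The twists are given by (2.2) and (2.4). Over the locus where the section is zero, both maps are bijective, so Lemma 1.2(1) applies.

Away from that locus, the source is $A^\times$, where $A$ is the tautological line bundle on its projectivization. The map factors as the cube map $A^\times\to(A^3)^\times$ followed by a finite map.

This finite map is injective on geometric points. Indeed, two sections with proportional cubes are proportional on each component. The two ratios agree, because the sections do not vanish at the node.

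So parts (3) and (1) of Lemma 1.2 apply, and the five lemma concludes. The argument is unchanged over $\mathcal P_1$ and its double cover. ∎

### 3.2. Classes coming from the locus of triple roots

Set
$$a=f_{3*}1\in H^2_{\mathcal D}(\mathcal U,1),\qquad b=f_{3*}\sigma_3\in H^3_{\mathcal D}(\mathcal U,\lambda),\qquad \gamma=\kappa_*1\in H^4_{\mathcal D}(\mathcal U,1).$$

**Proposition 3.2.** *The $W$-module $H^*_{\mathcal D}(\mathcal U)$ is free. It has a basis consisting of $a$, $b$, a class $c\in H^3_{\mathcal D}(\mathcal U,\lambda\delta)$, and the classes $e^j\gamma$ and $e^jv\gamma$ for $j\ge0$.*

*Proof.* Over an algebraically closed field, a section with two distinct roots of order at least $3$ is a cube. So $f_3$ is bijective on geometric points over $\rho^{-1}(\mathcal D)\smallsetminus\mathcal K$, and Lemma 1.2(1) applies there.

Compare the localization sequences of $\mathcal K'\subset\mathcal R^{(3)}$ and $\mathcal K\subset\rho^{-1}(\mathcal D)$, and use Lemma 3.1. We obtain a long exact sequence
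$$H^{n-4}(\mathcal R^{(1)},L\lambda\delta)\to H^{n-2}(\mathcal R^{(3)},L)\oplus H^{n-4}(\mathcal U^{(1)},L)\to H^n_{\mathcal D}(\mathcal U,L)\xrightarrow{\ \partial'\ }H^{n-3}(\mathcal R^{(1)},L\lambda\delta).\tag{3.1}$$

By Lemma 2.3, the first term has two generators, $1$ and $\sigma_1$.

The generator $1$ occurs for $L=\lambda\delta$. In this twist the middle term vanishes, by Proposition 2.1 and Lemmas 2.2 and 2.3. This gives a unique class $c$ with $\partial'c=1$.

The generator $\sigma_1$ occurs for $L=\delta$. A point of $\mathcal U_1^{(1)}$ has exactly one simple root on each component. So $\mathcal R_1^{(1)}\to\mathcal U_1^{(1)}$ is the double cover that orders the components, and $f_{1*}\sigma_1\doteq\kappa^*\theta$. This class generates the middle term in twist $\delta$. Hence $H^*_{\mathcal D}(\mathcal U,\delta)=0$.

For $L=1$ and $L=\lambda$ the first term vanishes. The middle term then gives the remaining basis elements, by the projection formula. ∎

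The image of $\gamma$ in $H^4(\mathcal U,1)$ is $g\,e^2$ for a unique $g\in W$.

**Corollary 3.3.** *There is an exact sequence*
$$0\to\frac{W[e]}{(ge^2)}\{1,v\}\oplus W\theta\to H^*(X)\xrightarrow{\ \partial\ }W\{a,b,c\}\oplus\bigoplus_{j\ge0}\mathrm{Ann}_W(g)\{e^j\gamma,\ e^jv\gamma\}\to0.$$

*Proof.* It suffices to show that $a,b,c$ map to zero in $H^*(\mathcal U)$. For $a$ and $c$, the target groups vanish by Proposition 2.1.

The marked root orders the two components, so $\mathcal R_1^{(3)}\to\mathcal U^{(3)}$ factors through the pullback of $\widetilde{\mathcal U}_1$. Thus $b$ is pushed forward from a class in $H^2(\widetilde{\mathcal U}_1)=H^2(\mathcal BT)=0$. ∎

## 4. Final computations

In this Section we compute $g$ and all products. This proves the first two parts of the Main Theorem.

### 4.1. Computation of $g$

**Proposition 4.1.** *We have $g\doteq24$.*

*Proof.* Restrict to $\mathcal U_1$. This is a transversal base change, since the source and target of $\kappa$ are smooth over $\mathcal P$. In the description (2.3), the locus of cubes is the zero section.

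By Lemmas 2.2 and 3.1 over $\mathcal P_1$, the class $i^*\gamma$ generates the untwisted degree $4$ cohomology supported on the zero section, as a module over $H^0(\mathcal BN,1)$. The class of the zero section is also a free generator. So the two differ by a unit of $W\oplus W\xi$.

Since $\xi e=-e$, such a unit acts on $We^2$ through a unit of $W$. Lemma 1.4 now gives $ge^2\doteq e(E_4\oplus E_6)\doteq24e^2$ in the free module $H^4(\mathcal BN,1)=We^2$. ∎

### 4.2. Generators and their products

By (W2) and (W4), the untwisted cohomology of $M$ has a basis $1,u_0$. Here $u_0$ has degree $1$, and its boundary is the class of the origin in $[\mathbb A^2/\mathbb G_m]$. In the same way, $H^*(M\times M,1)$ has a basis $1,u_1,u_2,u_1u_2$, where $u_1,u_2$ are the two pullbacks of $u_0$. Note that $u_1^2=0$, because $H^2(M,1)=0$.

We define the remaining generators using Corollary 3.3.

- Set $w=\nu_*^\lambda u_1$. The boundary of $u_1$ is the class of the plane $0\times\mathbb A^2$, whose pullback along $\rho$ is $\mathcal R_1^{(3)}$. Hence $\partial w\doteq b$.
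- Choose $u$ with $\partial u=a$. Since $H^3(X,\lambda)=W\,ev$, we can subtract a multiple of $v$ and assume that $eu=0$.
- Let $y$ be the unique class with $\partial y=c$.
- For $r\in W_{24}$, let $\tau_r$ be the unique class with $\partial\tau_r=r\gamma$. By uniqueness it is $W$-linear in $r$.

These classes split the sequence of Corollary 3.3:
$$H^*(X)=\frac{W[e]}{(24e^2)}\{1,v\}\ \oplus\ W\{u,\theta,w,y\}\ \oplus\ \bigoplus_{j\ge0}\big(e^j\tau_{W_{24}}\oplus e^jv\,\tau_{W_{24}}\big).\tag{4.1}$$
This gives the table in the Main Theorem. It also shows that multiplication by $e$ is bijective on degrees $\ge4$.

**Lemma 4.2.** *We have $uw\doteq\theta y\doteq\nu_*^\lambda(u_1u_2)$.*

*Proof.* Pull the constructions of Section 3 back along $\nu$. This is transversal, because all the stacks involved are smooth over $\mathcal P$. Up to the gerbe $\rho$, the stack $\mathcal R^{(3)}$ becomes the disjoint union of the two planes, and $\mathcal K'$ becomes the pair of their origins.

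The class $\partial\nu^*u=\nu^*a$ is then a sum of unit multiples of the classes of the two planes. Since $H^1(\widetilde{\mathcal U}_1)=0$, we get $\nu^*u=\epsilon_1u_1+\epsilon_2u_2$ with $\epsilon_1,\epsilon_2$ units. The projection formula and $u_1^2=0$ give the claim for $uw$.

The map $\partial'$ of (3.1) restricts a class to $\mathcal R^{(3)}\smallsetminus\mathcal K'$ and then takes its boundary along $\mathcal K'$. We know that $\partial'\partial y=1$. So the iterated boundary of $\nu^*y$, first along one punctured plane and then at its origin, is a unit.

The same iterated boundary of $u_1u_2$ is a unit, and $H^2(M\times M,1)=Wu_1u_2$. Hence $\nu^*y\doteq u_1u_2$. The projection formula gives the claim for $\theta y$. ∎

We rescale $u$ and $y$ by units so that $uw=\theta y=\nu_*^\lambda(u_1u_2)$.

### 4.3. Computation of $\nu_*^\lambda(u_1u_2)$

**Proposition 4.3.** *We have $\nu_*^\lambda(u_1u_2)=\pm24\,ev$.*

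*Proof.* We may work over the prime field. By (4.1), the left side equals $\mu\,ev$ for a unique $\mu\in W$.

The bundle $\nu^*\Lambda$ is a sum of line bundles, so $\nu^*e=0$. Multiplying by $e$ gives $\mu\,e^2v=0$. Hence $\mu\in24W$, again by (4.1).

In positive characteristic we are done, since $4$ kills $W(\mathbb F_p)$. The kernel of the signature $W(\mathbb Q)\to\mathbb Z$ is also killed by $4$ [Lam, Chapter VI]. So in characteristic zero it is enough to show that $\mu$ has signature $\pm24$. We therefore assume $k=\mathbb R$.

For a smooth quotient stack $S$, let
$$\mathrm{cl}\colon H^n(S,L)\to H^n(S(\mathbb R),\mathbb Q(L))$$
be $2^{-n}$ times the map induced by the signature. Here $\mathbb Q(L)$ is the orientation system of $L$.

This is the real cycle class map. It is multiplicative, commutes with pullbacks and with pushforwards along closed embeddings, and preserves Euler classes [HWXZ]. It commutes with finite étale pushforwards, because the signature of a transfer is the sum of the signatures at the real preimages. With our normalization, $\partial\circ\mathrm{cl}=2\,\mathrm{cl}\circ\partial$.

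The real stable curves form a compact three-dimensional orbifold $X(\mathbb R)$ [Se]. The canonical class of $X$ is $13\lambda_1$ minus twice the boundary [HM], so the orientation system is $\mathbb Q(\lambda)$. We can therefore integrate classes in $H^3(X,\lambda)$. We do this for both sides.

The orbifold $M(\mathbb R)=[(\mathbb R^2\smallsetminus0)/\mathbb R^\times]$ is a circle with constant stabilizer $\{\pm1\}$. The boundary of $\mathrm{cl}(u_0)$ is twice the Thom class of the origin. So $\mathrm{cl}(u_0)$ has integral $\pm2\cdot\frac12=\pm1$, and
$$\int_{X(\mathbb R)}\mathrm{cl}\,\nu_*^\lambda(u_1u_2)=\pm1.$$

By (2.3), the orbifold $\Delta_1(\mathbb R)$ has two components, one for each real $N$-torsor. On the split component, $q$ has signature zero.

The other component is
$$[(\mathbb C^2\smallsetminus0)/(\mathbb C^\times\rtimes C_2)]=[M(\mathbb C)/C_2],$$
with $C_2$ acting by conjugation. There $q$ is definite. The bundle $\Lambda$ is the real bundle underlying the line bundle of weight one, which has degree $1/24$ on $M(\mathbb C)$. Thus
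$$\int_{X(\mathbb R)}\mathrm{cl}(ev)=\int_{\Delta_1(\mathbb R)}\mathrm{cl}(qe)=\pm2\cdot\frac12\cdot\frac1{24}=\pm\frac1{24}.$$

So $\mu$ has signature $\pm24$. ∎

After changing the sign of $v$ if necessary, we have $uw=\theta y=24ev$.

**Theorem 4.4.** *The ring $H^*(X)$ has the presentation stated in the Main Theorem.*

*Proof.* It remains to check that the other products vanish. By (4.1), the following lie in groups that are zero:
$$u^2,\ uv,\ v^2,\ \theta^2,\quad u\theta,\ v\theta,\quad uy,\ vy,\ \theta w,\ e\theta,\quad wy,\ ey,\quad \theta\tau_r,\ y\tau_r,\ \tau_r\tau_{r'}.$$

We have $eu=0$ by construction. We have $ew=vw=0$ by the projection formula. Indeed $\nu^*e=0$, and $\nu^*v=0$ because $i^*i_*$ is multiplication by the Euler class of a line bundle.

Finally, $w^2$, $y^2$, $u\tau_r$ and $w\tau_r$ have degree at least $4$ and are killed by $e$. So they vanish.

The algebra with the stated presentation therefore maps onto $H^*(X)$. It is spanned by the monomials appearing in (4.1), subject to the linear relations displayed there. Hence the map is injective. ∎

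Over $\mathbb R$, the signature identifies Witt cohomology with the cohomology of the real points after inverting $2$ [Ja]. This gives the following.

**Corollary 4.5.** *The orbifold cohomology $H^n(X(\mathbb R),\mathbb Z[1/2])$ is free of rank $1$ for $n=0$ and free of rank $2$ for $n=1$. It is $\mathbb Z/3$ for $n\ge4$ with $n\equiv0,1\pmod4$, and zero otherwise.*

## 5. The Chow–Witt ring

In this Section we prove the last part of the Main Theorem.

### 5.1. The image in the Chow ring and in Witt cohomology

Let $\mathbf I\subset\mathbf W$ be the ideal of forms of even rank. We use the standard exact sequences [HW, Section 2]
$$\mathrm{CH}^n\xrightarrow{\ h\ }\widetilde{\mathrm{CH}}{}^n(L)\to H^n(\mathbf I^n(L))\to0,\tag{5.1}$$
$$H^{n-1}(\mathbf I^{n-1}(L))\xrightarrow{\ \varrho\ }\mathrm{Ch}^{n-1}\xrightarrow{\ \beta_L\ }H^n(\mathbf I^n(L))\to H^n(\mathbf W(L))\to0.\tag{5.2}$$

The rank map $\mathrm{rk}\colon\widetilde{\mathrm{CH}}{}^n(L)\to\mathrm{CH}^n$ lifts $\varrho$. The hyperbolic map $h$ satisfies $\mathrm{rk}\,h(z)=2z$ and $h(z)x=h(z\cdot\mathrm{rk}\,x)$. Finally, $\varrho\beta_L=\mathrm{Sq}_L$ [AF, Theorem 3.4.1].

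From [La] and [DV] we only need the Chow ring modulo $2$:
$$\mathrm{Ch}^*(X)=P/(s),\qquad P=\mathbb F_2[\lambda_1,\lambda_2,\delta_1],\qquad s=\delta_1^2(\delta_1+\lambda_1).$$

**Lemma 5.1.** *The homology of $\mathrm{Ch}^*(X)$ for the four differentials $\mathrm{Sq}_L$ has a basis consisting of $\lambda_2^j$, in twist $\lambda^j$, and $\lambda_2^j\delta_1^2$, in twist $\lambda^{j+1}\delta$, for $j\ge0$.*

*Proof.* For $L=\lambda^l\delta^{l'}$, the operator $\mathrm{Sq}_L$ multiplies the monomial $\lambda_1^{m}\lambda_2^j\delta_1^{m'}$ by
$$(m+j+l)\lambda_1+(m'+l')\delta_1.$$
For fixed $j$ this is a tensor product of two complexes, one in each of the variables $\lambda_1,\delta_1$. So the homology of $P$ has basis the classes $\lambda_2^j$, in twist $\lambda^j$.

Multiplication by $s$ is an injective chain map from twist $L\lambda\delta$ to twist $L$. Also $\mathrm{Sq}_{\lambda^{j+1}\delta}(\lambda_2^j\delta_1^2)=\lambda_2^js$ in $P$. The long exact homology sequence gives the result. ∎

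**Proposition 5.2.** *A pair $(z,\phi)$ comes from $\widetilde{\mathrm{CH}}{}^n(X,L)$ if and only if $(z\bmod2)-\varepsilon(\phi)\in\operatorname{im}\mathrm{Sq}_L$.*

*Proof.* By (5.2), $\varrho$ induces a ring homomorphism $\bar\varepsilon$ from $H^*(X)$ to the homology of Lemma 5.1.

Every $\phi$ lifts to $\widetilde{\mathrm{CH}}{}^n(X,L)$. By (5.1) and (5.2), changing the lift changes its rank by an arbitrary class whose reduction lies in $\operatorname{im}\mathrm{Sq}_L$. So $(z,\phi)$ lifts exactly when $z\bmod2$ represents $\bar\varepsilon(\phi)$.

The Euler class lifts the top Chern class, so $\bar\varepsilon(e)=\lambda_2$. The homology vanishes in odd degrees, so $\bar\varepsilon$ kills $u,v,\theta,\tau_r$. Multiplication by $\lambda_2$ is injective on the homology and $ew=ey=0$, so $\bar\varepsilon$ kills $w$ and $y$. ∎

In particular, $\lambda_2^j\delta_1^2$ does not lift to the Chow–Witt group twisted by $\lambda^{j+1}\delta$, although the primary obstruction, its twisted Steenrod square, vanishes.

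### 5.2. The kernel

Let $J^n_L$ be the kernel of $\widetilde{\mathrm{CH}}{}^n(X,L)\to\mathrm{CH}^n(X)\times H^n(X,L)$.

**Proposition 5.3.** *The image under $h$ of the $2$-torsion of $\mathrm{CH}^n(X)$ has index $2$ in $J^n_L$ when $n=2j+3$ and $L=\lambda^{j+1}\delta$ for some $j\geq0$. In all other cases it equals $J^n_L$. Moreover $J^n_L$ is finite, and $2J=J^3=0$.*

*Proof.* A hyperbolic class $h(z)$ lies in $J$ exactly when $2z=0$. By (5.1) and (5.2), the quotient of $J^n_L$ by these classes is
$$\beta_L(\ker\mathrm{Sq}_L)\simeq\ker\big(\mathrm{Sq}_L|_{\mathrm{Ch}^{n-1}}\big)/\operatorname{im}\varrho.$$
By Lemma 5.1 and Proposition 5.2, these quotients have basis the classes $\lambda_2^j\delta_1^2$. This proves the first two assertions. Finiteness follows, since $\mathrm{CH}^n(X)$ is finitely generated.

Let $x\in J$. Then $(1+\langle-1\rangle)x=h(\mathrm{rk}\,x)=0$. In Milnor–Witt $K$-theory we have $\langle-1\rangle=1+[-1]\eta$. The class $\eta x$ is the image of $x$ in $H^n(\mathbf K^{MW}_{n-1}(L))=H^n(X,L)$, so it vanishes. Hence $\langle-1\rangle x=x$ and $2x=0$.

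Hyperbolic classes annihilate $J$, and every element of $J$ of even degree is hyperbolic. So a product of two homogeneous elements of $J$ is either zero or of even degree. In both cases it annihilates $J$. ∎

This completes the proof of the Main Theorem.
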